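# On $T_3$ spaces omitting many intervals of cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah constructed, for each infinite $\lambda$, a zero-dimensional space of size $2^{2^\lambda}$ with no closed subset of size in $[\lambda,2^{2^\lambda})$. We show in ZFC that one space can omit any number of such intervals. More generally, under an arithmetical condition, the whole set of sizes of its infinite closed subsets can be prescribed. Under GCH we describe exactly the sets so obtainable from $T_3$ spaces of size below $\aleph_{\omega_1}$, and, with no bound on size, those which are closed under cofinality. We also determine in ZFC when Shelah's theorem holds with a countably compact space.

## §0 Introduction

All spaces are Hausdorff. A question of Juhász concerns the possible values of
$$\operatorname{c-sp}(X)=\{|F|:F\subseteq X\text{ is closed and infinite}\}.$$
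A set of size $\lambda$ has at most $2^{2^\lambda}$ points in its closure, and this bounds the gaps of the spectrum. Compact spaces obey stronger restrictions [Ju93], although they can omit many singular cardinals [JuSh]. Goldstern, Judah and Shelah [GJS] built $T_3$ spaces with gaps from $\diamondsuit$, and deduced in ZFC that $\aleph_2$ can be omitted. Shelah [Sh606] then proved in ZFC that for each infinite $\lambda$ some zero-dimensional space of size $2^{2^\lambda}$ omits $[\lambda,2^{2^\lambda})$. This prescribes one gap, at the top of the spectrum. Here we prescribe the whole spectrum.

Throughout, $S$ is a set of infinite cardinals with a largest element $\theta$. For infinite $\nu\le\theta$ put $s(\nu)=\min\{\kappa\in S:\kappa\ge\nu\}$. Let $L(S)$ consist of the infinite cardinals $\lambda<\theta$ outside $S$ such that $s(\nu)<\lambda$ for all infinite $\nu<\lambda$. Thus the gaps of $S$ are the intervals $[\lambda,s(\lambda))$, $\lambda\in L(S)$.

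As in [Ko], $\mathcal D(\kappa,\lambda)$ is the least size of a *dense* subfamily of $[\kappa]^\lambda$, that is, one containing a subset of each member of $[\kappa]^\lambda$.

**0.1 Theorem.** *Let $L\subseteq L(S)$, and assume that for every $\lambda\in L$:*

*(i) $s(\lambda)\le 2^{2^\lambda}$;*

*(ii) $\mathcal D(\kappa,\lambda)\le\kappa$ for every $\kappa\in S$ above $\lambda$ (for instance, $\kappa^\lambda=\kappa$).*

*Then there is a space $X$ of size $\theta$, with $\theta\subseteq X\subseteq\beta\theta$, such that $|\overline B|=s(|B|)$ whenever $B\subseteq X$ and $|B|\in L\cup S$. If $L=L(S)$, this holds for all infinite $B\subseteq X$, and so $\operatorname{c-sp}(X)=S$.*

Here $\theta$ is discrete, so $X$ is zero-dimensional and extremally disconnected. The following is immediate, and its case $\gamma=0$ gives Shelah's theorem.

**0.2 Conclusion.** *Given an infinite $\lambda_0$, put $\kappa_\alpha=2^{2^{\lambda_\alpha}}$, where for $\alpha>0$, $\lambda_\alpha$ is the least cardinal above all $\kappa_\beta$, $\beta<\alpha$. For every ordinal $\gamma$ there is a zero-dimensional space with spectrum*
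$$\{\nu:\aleph_0\le\nu<\lambda_0\}\cup\{\kappa_\alpha:\alpha\le\gamma\}.$$

Gaps cannot be placed independently of each other, as the next theorem shows.

**0.3 Theorem (GCH).** *If $S$ is the spectrum of a $T_3$ space, then:*

*$(\alpha)$ $s(\nu)\le\nu^{++}$ for every infinite $\nu\le\theta$;*

*$(\beta)$ if $\kappa\in S$ is singular, then $S$ contains every smaller singular cardinal of the same cofinality;*

*$(\gamma)$ if $\aleph_0\notin S$, then $s(\mu^+)\le\mu^{++}$ for every cardinal $\mu<\theta$ of cofinality $\aleph_0$.*

*Conversely, suppose that $\theta<\aleph_{\omega_1}$, or that $\operatorname{cf}\kappa\in S$ for all $\kappa\in S$. Then $(\alpha)$–$(\gamma)$ imply that $S$ is the spectrum of a zero-dimensional space.*

Restriction $(\beta)$ is due to Shelah [Sh652, §§2, 4]; we include a proof.

**0.4 Theorem.** *Let $\lambda$ be infinite, and let $\mu$ be the least infinite cardinal with $\mu^{\aleph_0}\ge\lambda$. There is a countably compact $T_3$ space of size $2^{2^\lambda}$ omitting $[\lambda,2^{2^\lambda})$ if and only if $2^{2^\mu}=2^{2^\lambda}$. The space can then be taken zero-dimensional.*

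Under GCH the condition says that $\lambda$ is not the successor of a cardinal of cofinality $\aleph_0$.

Theorem 0.1 is proved in §1. From [Sh606] we take the ideas of declaring points to be ultrafilter limits of earlier points, and of separating them by independent stationary sets and the theorem of [EK]. The new part is to do this for many cardinals at once (1.1 and 1.3). In §2 we prove 0.3 and 0.4, and show that under GCH the hypotheses of 0.1 are necessary for its last assertion. We do not describe the spectra outside the two cases of 0.3; by 2.4, further restrictions appear there.

## §1 The construction

We prove 0.1. Sets of size $\lambda$ are *almost disjoint* if their intersection has size $<\lambda$.

### Stage A: Arithmetic

**(A1)** If a set of size $\lambda$ is the union of an increasing chain of regular length $\sigma\ne\operatorname{cf}\lambda$, then some member of the chain has size $\lambda$.

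[Why? This is clear if $\sigma<\operatorname{cf}\lambda$ or $\sigma>\lambda$. Otherwise $\operatorname{cf}\lambda<\sigma<\lambda$. The sizes of the members then have supremum $\lambda$. This is witnessed by $\operatorname{cf}\lambda$ indices, which are bounded in $\sigma$.]

**(A2)** If $\lambda<\kappa$ and $\mathcal D(\kappa,\lambda)\le\kappa$, then almost disjoint subfamilies of $[\kappa]^\lambda$ have size $\le\kappa$, and $\operatorname{cf}\kappa\ne\operatorname{cf}\lambda$.

[Why? Almost disjoint sets cannot include the same member of a dense family. Suppose both cofinalities are $\sigma$. Write a dense family as an increasing union of families $\mathcal D_j$, $j<\sigma$, of size $<\kappa$. Choose $B_j\subseteq\kappa\setminus\bigcup\mathcal D_j$ of size $<\lambda$, with union of size $\lambda$. This union includes no member of any $\mathcal D_j$.]

### Stage B: The ultrafilters

For each infinite cardinal $\lambda\le\theta$ we choose uniform ultrafilters $p_{\lambda,\xi}$, $\xi<2^{2^\lambda}$, on $\lambda$.

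Kunen [Ku80] proved that $\omega^*$ has $2^{\mathfrak c}$ weak P-points, that is, points which are not accumulation points of countable subsets of $\omega^*$. Isomorphism classes have size at most $\mathfrak c$, so we let the $p_{\omega,\xi}$ be pairwise non-isomorphic weak P-points.

For an infinite cardinal $\rho$, let $I_\rho$ be the set of pairs $(u,h)$ with $u\in[\rho]^{<\omega}$ and $h:\mathcal P(u)\to[\rho]^{<\omega}$. It has size $\rho$. For each uncountable successor cardinal $\rho=\nu^+\le\theta$, label the ordinals $i\in[\nu,\rho)$ by pairs $(u_i,h_i)\in I_\rho$, using each label on a stationary subset of $\rho$. For $t\subseteq\theta$ put
$$H_t(i)=h_i(t\cap u_i),$$
with $H_t(i)=\emptyset$ for finite $i$. This is a version of Hausdorff's independent family.

Fix an uncountable $\lambda\le\theta$. "For almost all $\rho$" will mean: for some infinite cardinal $\nu<\lambda$, for all successor cardinals $\rho\in(\nu,\lambda]$. Let
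$$\mathcal F_\lambda=\{E\subseteq\lambda:E\cap\rho\text{ includes a club of }\rho\text{ for almost all }\rho\}.$$
This is a proper filter containing the complement of each set of size $<\lambda$. We have:

**(B1)** $H_t(i)=H_{t\cap\lambda}(i)\in[\lambda]^{<\omega}$ for $i<\lambda$.

**(B2)** If $t_1,\dots,t_n\subseteq\lambda$ are distinct and $w_1,\dots,w_n\in[\lambda]^{<\omega}$, then $\{i<\lambda:H_{t_k}(i)=w_k\text{ for all }k\}$ meets every member of $\mathcal F_\lambda$.

[Why? Take a finite $u\subseteq\lambda$ on which the $t_k$ have distinct traces, and $(u,h)\in I_\lambda$ with $h(t_k\cap u)=w_k$. This label lies in $I_\rho$ for almost all $\rho$.]

For $k=0,1,2$ let $P_k=\{t\subseteq\lambda:t\cap\omega=k\}$. These are disjoint sets of size $2^\lambda$, used as follows.

For $t\in P_0$, let $\Phi_\lambda(t)$ be $0$ if $t$ is bounded in $\lambda$, be $\operatorname{otp}(t)$ if $t$ is unbounded and $\operatorname{otp}(t)<\lambda$, and be $1$ otherwise.

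Next choose $g_\xi:P_1\to\lambda$, $\xi<2^{2^\lambda}$, such that any at most $\lambda$ of them take pairwise distinct values at some $t$.

[Why possible? As in [EK], identify the $\xi$'s with the subsets of $2^\lambda$. Identify $P_1$ with the set of pairs $(v,\langle v_\alpha:\alpha<\lambda\rangle)$, where $v\in[2^\lambda]^{\le\lambda}$ and $v_\alpha\subseteq v$. At such a pair let $g_\xi$ be the least $\alpha$ with $\xi\cap v=v_\alpha$, or $0$ if there is none.]

Finally, let $\langle Z_t:t\in P_2\rangle$ list all functions $[\lambda]^2\to[\lambda]^{<\lambda}$. As in Kunen's construction of good ultrafilters [Ku72], put
$$E_{t,\alpha}=\{i<\lambda:\alpha\in H_t(i)\text{ and }i\notin Z_t(e)\text{ for all }e\in[H_t(i)]^2\}.$$

Let $p_{\lambda,\xi}$ be an ultrafilter extending $\mathcal F_\lambda$ and containing

- $\{i<\lambda:H_t(i)=\{\Phi_\lambda(t)\}\}$ for $t\in P_0$;
- $\{i<\lambda:H_t(i)=\{g_\xi(t)\}\}$ for $t\in P_1$;
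- $E_{t,\alpha}$ for $t\in P_2$ and $\alpha<\lambda$.

It exists by (B2), because for finite $w$ the set $\bigcap_{\alpha\in w}E_{t,\alpha}$ includes $\{i<\lambda:H_t(i)=w\}$ apart from fewer than $\lambda$ points.

### Stage C: Separating the ultrafilters

Call a set $T$ of uncountable cardinals $\le\theta$ *thin* if $T\cap\delta$ is nonstationary in $\delta$ for every weakly inaccessible $\delta$.

**1.1 Claim.** *If $T$ is thin, there are pairwise disjoint sets $R_\lambda\in\bigcap_\xi p_{\lambda,\xi}$, $\lambda\in T$.*

*Proof.* Use induction on $\delta=\sup T$, the empty case being trivial. If $\delta=\nu^+$, put $R_\delta=[\nu,\delta)$ and apply the induction hypothesis to $T\cap\delta$.

Let $\delta$ be a limit cardinal. Choose a club $C\subseteq\delta\setminus\omega$ which misses $T$ if $\delta$ is regular, and has $\operatorname{otp}(C)<\min C$ if $\delta$ is singular. By (B1), for $\lambda\in T$,
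$$Q_\lambda=\{i<\lambda:H_C(i)=\{\Phi_\lambda(C\cap\lambda)\}\}\in\textstyle\bigcap_\xi p_{\lambda,\xi}.$$
For the $\lambda\in T$ in which $C$ is unbounded, the values $\Phi_\lambda(C\cap\lambda)$ are distinct and nonzero. For these put $R_\lambda=Q_\lambda$.

Every other $\lambda\in T$ has value $0$ and lies in an interval $(\gamma,\gamma']$ between consecutive members of $C\cup\{0\}$. Apply the induction hypothesis to $T\cap(\gamma,\gamma']$, and intersect the set obtained for $\lambda$ with $Q_\lambda\setminus\gamma$. $\square_{1.1}$

**1.2 Claim.** *For each $x$ in an index set, let $\lambda_x\le\theta$ be an uncountable cardinal, $\xi_x<2^{2^{\lambda_x}}$, and $f_x$ an injection with domain $\lambda_x$. Assume:*

*(a) the set of all $\lambda_x$ is thin;*

*(b) for each $\lambda$, at most $\lambda$ indices have $\lambda_x=\lambda$;*

*(c) if $x\ne y$ and $(\lambda_x,\xi_x)=(\lambda_y,\xi_y)$, then $f_x,f_y$ have almost disjoint ranges.*

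*Then there are $E_x\in p_{\lambda_x,\xi_x}$ such that for every $i$ the set $\{x:i\in E_x\}$ is finite and $x\mapsto f_x(i)$ is one-to-one on it.*

*Proof.* By 1.1 we may treat each $\lambda$ separately, and by (b) assume that the indices are ordinals below $\lambda$. Choose $t\in P_1$ with $g_{\xi_x}(t)\ne g_{\xi_y}(t)$ whenever $\xi_x\ne\xi_y$. By (c), choose $t'\in P_2$ such that
$$Z_{t'}(\{x,y\})=\{i:f_x(i)=f_y(i)\}$$
whenever $x\ne y$ and $\xi_x=\xi_y$. Put $E_x=\{i\in E_{t',x}:H_t(i)=\{g_{\xi_x}(t)\}\}$. $\square_{1.2}$

### Stage D: Approximations

Start with the set of points $\theta$ and with empty families $\mathcal A_\lambda$, $\lambda\in L$. In a *step* we choose $\lambda\in L$ and a set $A$ of $\lambda$ existing points, almost disjoint from every member of $\mathcal A_\lambda$. We put $A$ into $\mathcal A_\lambda$, and add new points $x=(A,\xi)$, $\xi<s(\lambda)$, each with an injection $f_x:\lambda\to A$. Write $A_x=A$, $\xi_x=\xi$ and $\lambda_x=\lambda$, and call $\lambda_x$ the *type* of $x$.

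An *approximation* $X$ is the result of a transfinite sequence of steps, with unions at limits. For $x\in X\setminus\theta$ let
$$q_x=\{U\subseteq X:f_x^{-1}[U]\in p_{\lambda_x,\xi_x}\}.$$
Every member of $q_x$ meets $A_x$ in $\lambda_x$ points.

For an infinite cardinal $\nu\le\theta$, call $U$ *$\nu$-open* if $U\in q_x$ for every $x\in U\setminus\theta$ of type $\le\nu$. These sets form a topology $\tau_\nu$. Put $\tau=\tau_\theta$, and let $\operatorname{cl}$ denote $\tau$-closure. A set $F$ is $\tau$-closed exactly when $F\in q_x$ implies $x\in F$.

Let $\operatorname{hull}_i(B)$ be the closure of $B$ under the partial maps $x\mapsto f_x(j)$, $j<i$. It has size at most $|B|+|i|+\aleph_0$, and is $\nu$-open for $\nu\le i$. The following is clear by induction on the steps.

**(D1)** The set $\theta$ is $\tau$-dense. An approximation is a $\tau$-open subspace of every later one, and hulls of its subsets do not change.

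**(D2)** If $\kappa\in S$, every set of size $\le\kappa$ is included in a $\tau$-closed, $\kappa$-open set of size $\le\kappa$. In particular $|X|=\theta$.

[Why? Given $B$ of size $\le\kappa$, add $A_x$ for all $x\in B$ of type $\le\kappa$, and add all $x$ with $|A_x\cap B|=\lambda_x$. Only types $\lambda<\kappa$ occur. For each of them, (A2) shows that at most $\kappa$ sets $A\in\mathcal A_\lambda$ meet $B$ in $\lambda$ points, and each such $A$ contributes $s(\lambda)\le\kappa$ points. So the size stays $\le\kappa$.

Iterate this $\operatorname{cf}\kappa$ times and let $M$ be the union. It is $\kappa$-open. If $M\in q_x$, then $\lambda_x<\kappa$. By (A1) and (A2), some stage meets $A_x$ in $\lambda_x$ points, so $x\in M$.]

**(D3)** If $|B|\le\nu$, every $\nu$-open set $O$ missing $B$ misses $\operatorname{cl}B$.

[Why? It suffices to show that $F=\operatorname{cl}B\setminus O$ is $\tau$-closed. If $F\in q_x$, then $x\in\operatorname{cl}B$, and $\lambda_x\le s(\nu)$ by (D2). Since $\lambda_x\in L(S)$, this forces $\lambda_x\le\nu$. As $O\notin q_x$, we get $x\notin O$.]

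### Stage E: The choice of the steps

We make steps as long as possible, choosing the injections as follows. Given $A$ of size $\lambda$, use (ii) to list a dense subfamily of $[A]^\lambda$ as $\langle B_\xi:\xi<s(\lambda)\rangle$, with each member repeated $s(\lambda)$ times. For $x=(A,\xi)$ let $f_x$ map into $B_\xi$. If $\lambda$ is uncountable, require also

**(E1)** $f_x(i)\notin\operatorname{cl}\bigl(\operatorname{hull}_i(\{f_x(j):j<i\})\bigr)$ for all $i<\lambda$.

This can be arranged by recursion on $i$, working in the approximation before the step. Indeed, by (D2) the forbidden set has size at most $s(|i|+\aleph_0)<\lambda$. By (D1), (E1) remains true later.

By (D2) the process stops before stage $\theta^+$. From now on $X$ is the final approximation. It satisfies

**(E2)** If $|B|=\lambda\in L$, then $|\operatorname{cl}B|\ge s(\lambda)$.

[Why? No further step is possible, so $B$ meets some $A\in\mathcal A_\lambda$ in $\lambda$ points. Hence $B\in q_{(A,\xi)}$ for $s(\lambda)$ many $\xi$.]

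### Stage F: Separating the points

**1.3 Claim.** *For every infinite cardinal $\eta\le\theta$:*

*(1) $\tau_\eta$ is Hausdorff;*

*(2) if $\aleph_0\le\nu\le\eta$, any two disjoint $\nu$-open sets $U_0,U_1$ of size $\le\nu$ are included in disjoint $\eta$-open sets.*

*Proof.* We use induction on $\eta$.

*Case 1: $\eta=\aleph_0$.* Only (1) needs proof, and we argue as in [JSSS, §2]. Given $a_0\ne a_1$, let $N=\operatorname{hull}_\omega(\{a_0,a_1\})$. For $x\in N$ of type $\aleph_0$, the $q_x$ restrict to weak P-points on the countable set $N$. They are distinct, since two of them either live on almost disjoint sets or are non-isomorphic. So they form a countable discrete subset of the regular space $\beta N$, and there are pairwise disjoint $W_x\in q_x$ with $W_x\subseteq N\setminus\{a_0,a_1\}$.

Let $U_k$ be the least set containing $a_k$ and including $W_x$ for each of its points $x$ of type $\aleph_0$. These sets are countable and $\aleph_0$-open. They are disjoint, because each point lies in at most one $W_x$, and $a_0,a_1$ lie in none.

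*Case 2: $\eta>\aleph_0$.* By Case 1, (2) implies (1). We prove (2), assuming $\nu<\eta$. Put
$$N_i=\operatorname{hull}_i(U_0\cup U_1)\qquad(\nu\le i\le\eta).$$
This chain is increasing and continuous, and $|N_i|\le|i|$. Call $x$ *early* if $\nu<\lambda_x\le\eta$ and $x\in N_{\lambda_x}$.

$(*)_1$ The early points satisfy the hypotheses of 1.2.

[Why? Clauses (b) and (c) are immediate. An early point of type $\lambda$ lies in $N_i$ for some $i<\lambda$. If the types were stationary in a weakly inaccessible $\delta$, Fodor's lemma would give one $N_i$, $i<\delta$, containing points of $\delta$ different types. But $|N_i|<\delta$.]

$(*)_2$ If $x$ is early, then $\mathcal F_{\lambda_x}$ contains
$$G_x=\{i\in[\nu,\lambda_x):x\in N_i\text{ and }f_x(i)\notin\operatorname{cl}N_i\}.$$

[Why? For almost all $\rho\le\lambda_x$ we have $\nu<\rho$ and $x\in N_\rho$. Fix such a $\rho$. The sets $K_i=\operatorname{hull}_i(\{f_x(j):j<i\})$, $i\le\rho$, form an increasing continuous chain. Since $\rho$ is regular and $|N_i|<\rho$ for $i<\rho$, club many $i\in[\nu,\rho)$ satisfy
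$$x\in N_i\quad\text{and}\quad N_i\cap K_\rho\subseteq K_i.$$
For such $i$, the set $K_\rho\setminus\operatorname{cl}K_i$ is $\rho$-open and misses $N_i$. By (E1) it contains $f_x(i)$. So $i\in G_x$ by (D3).]

Take sets $E_x$ for the early points as in 1.2, with $E_x\subseteq G_x$. For $\nu\le i<\eta$ let
$$V_i=N_{i+1}\setminus\operatorname{cl}N_i.$$
This set is $|i|$-open. It contains the finitely many distinct points $f_x(i)$ with $i\in E_x$. Since $\tau_{|i|}$ is Hausdorff by induction, these points have pairwise disjoint $|i|$-open neighbourhoods $V_{x,i}\subseteq V_i$. Now all the sets $U_0,U_1,V_{x,i}$ are pairwise disjoint.

Let $U_k^*$ be the least superset of $U_k$ which, whenever it contains an early point $x$, includes $V_{x,i}$ for all $i\in E_x$. Thus
$$U_k^*=U_k\cup\bigcup\{V_{x,i}:x\in U_k^*\text{ is early},\ i\in E_x\}.$$

Suppose that $U_0^*$ and $U_1^*$ meet, and take the least $i$ for which a common point lies in some $V_{x,i}$. Then $x$ is also a common point, so it lies in some $V_{y,j}$. As $x\in N_i$, we have $j<i$, a contradiction.

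It remains to check that $U_k^*\in q_y$ for every $y\in U_k^*$ of type $\le\eta$. If $y$ is early, then $f_y[E_y]\subseteq U_k^*$. Suppose it is not early. If $y\in U_k$, then $\lambda_y\le\nu$, so $U_k\in q_y$. If $y\in V_{x,i}\subseteq N_{i+1}$, then $\lambda_y\le i$, so $V_{x,i}\in q_y$. $\square_{1.3}$

### Stage G: The space

The $\tau$-closure of a $\tau$-open set $U$ is $\tau$-open. Indeed, if $x\in\operatorname{cl}U\setminus\theta$ and $\operatorname{cl}U\notin q_x$, then $\operatorname{cl}U\setminus\{x\}$ is a smaller closed superset of $U$, which is impossible. So disjoint $\tau$-open sets are separated by a $\tau$-clopen set, and by 1.3 the $\tau$-clopen sets separate points.

Since $\theta$ is a dense set of isolated points, $a\mapsto\operatorname{cl}a$ is an isomorphism from $\mathcal P(\theta)$ onto the algebra of $\tau$-clopen sets. Give $X$ the topology generated by these sets. Then $x\mapsto\{a\subseteq\theta:x\in\operatorname{cl}a\}$ embeds $X$ in $\beta\theta$ over $\theta$.

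This topology is coarser than $\tau$, so (E2) gives the required lower bounds on closures. For the upper bound, let $|B|\le\kappa\in S$ and take $M\supseteq B$ from (D2). If $y\notin M$, then $M$ and $\operatorname{hull}_\kappa(\{y\})\setminus M$ are disjoint $\kappa$-open sets of size $\le\kappa$. By 1.3, a $\tau$-clopen set separates $y$ from $M$. Hence $\overline B\subseteq M$.

Finally, if $|B|$ lies in a gap $[\lambda,s(\lambda))$ with $\lambda\in L$, apply (E2) to a subset of $B$ of size $\lambda$. $\square_{0.1}$

## §2 Singular cardinals and the description of spectra

Let $\sigma$ be regular and $\bar A=\langle A_j:j<\sigma\rangle$ a sequence of subsets of a space $X$. Let $\operatorname{Lim}\bar A$ be the set of points all of whose neighbourhoods meet $A_j$ for unboundedly many $j$. Then
$$\overline{\bigcup_{j<\sigma}A_j}=\operatorname{Lim}\bar A\ \cup\ \bigcup_{j<\sigma}\overline{\bigcup_{k<j}A_k}.\tag{$\dagger$}$$
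For $x\in\operatorname{Lim}\bar A$, fix a uniform ultrafilter $r_x$ on $\sigma$ containing $\{j:U\cap A_j\ne\emptyset\}$ for every neighbourhood $U$ of $x$.

Call $\bar A$ *rigid* if any two distinct points of $X$ have neighbourhoods such that $A_j$ meets both for only boundedly many $j$. In that case $x\mapsto r_x$ is one-to-one, so $|\operatorname{Lim}\bar A|\le2^{2^\sigma}$.

**2.1 Claim.** *Let $\kappa$ be a singular strong limit cardinal of cofinality $\sigma$.*

*(1) If $X$ has a rigid $\sigma$-sequence of sets of size $\ge\kappa$, then $\kappa\in\operatorname{c-sp}(X)$.*

*(2) If $\kappa\in\operatorname{c-sp}(X)$ and $\rho<\kappa$, then $X$ has a rigid $\sigma$-sequence of sets of size $\rho$.*

*Proof.* (1) Shrink the sets so that their sizes are below $\kappa$ and increase to $\kappa$. Rigidity is preserved, and by $(\dagger)$ the closure of the union has size $\kappa$.

(2) Write a closed set $F$ of size $\kappa$ as an increasing union of sets $F_j$, $j<\sigma$, of size $<\kappa$. Take increasing families $\mathcal U_j$ of fewer than $\kappa$ open sets, such that any two points of $F_j$ have disjoint neighbourhoods in $\mathcal U_j$. Since $2^{|\mathcal U_j|}<\kappa$, some $A_j\in[F]^\rho$ is included in or disjoint from each member of $\mathcal U_j$. This sequence is rigid; for a point outside $F$, use the neighbourhood $X\setminus F$. $\square_{2.1}$

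The next claim uses a tree of closed sets, as in the Čech–Pospíšil theorem.

**2.2 Claim.** *If $X$ is countably compact and $T_3$, $\mu$ is infinite and $|X|>w(X)^\mu$, then some set of size $\le\mu$ has closure of size $\ge\mu^{\aleph_0}$.*

*Proof.* Put $\chi=w(X)^\mu$ and fix a base of size $w(X)$. Let $\mathcal C$ consist of $X$ and all intersections of at most $\mu$ closures of basic sets, so $|\mathcal C|\le\chi$. Let $Y$ be the set of points lying in no member of $\mathcal C$ of size $\le\chi$. Then $|X\setminus Y|\le\chi$.

If $C\in\mathcal C$ meets $Y$, it therefore contains $\mu$ points of $Y$. Separate each pair of these by basic sets with disjoint closures. Taking intersections gives $\mu$ pairwise disjoint members of $\mathcal C$ inside $C$, each meeting $Y$.

Iterating, we obtain nonempty closed sets $C_t$, $t\in{}^{<\omega}\mu$, decreasing along branches and disjoint for incomparable $t$. Choose a point in each. By countable compactness, the closure of the chosen points meets $\bigcap_n C_{b\restriction n}$ for every $b\in{}^\omega\mu$. $\square_{2.2}$

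**Proof of 0.4.** Suppose such a space exists. Passing to the closure of $\lambda$ points, we may assume that its weight is at most $2^\lambda$. As $\mu\le\lambda$, 2.2 gives a set of size $\le\mu$ whose closure has at least $\lambda$ points, hence $2^{2^\lambda}$ points. So $2^{2^\mu}=2^{2^\lambda}$.

Conversely, assume this equality. Minimality of $\mu$ gives $\nu^{\aleph_0}<\mu$ for all infinite $\nu<\mu$. Apply 0.1 with
$$S=\{\nu^{\aleph_0}:\aleph_0\le\nu<\mu\}\cup\{2^{2^\mu}\},\qquad L=\{\aleph_0,\mu\}.$$
The resulting space omits $[\mu,2^{2^\mu})$. It also omits $\aleph_0$, so it is countably compact. $\square_{0.4}$

**Assume GCH for the rest of the paper.** If $\lambda<\kappa$ have different cofinalities, the bounded members of $[\kappa]^\lambda$ are dense by (A1), and there are $\kappa$ of them. With (A2), this gives, for $\lambda<\kappa$,
$$\mathcal D(\kappa,\lambda)\le\kappa\iff\operatorname{cf}\kappa\ne\operatorname{cf}\lambda.\tag{$\ddagger$}$$

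**Proof of 0.3.** *Necessity.* Clause $(\alpha)$ is the basic bound on closures, and $(\beta)$ follows from the two parts of 2.1.

Suppose $(\gamma)$ fails at $\mu$. The closure of $\mu^+$ points is then countably compact, of size $\mu^{+++}$ and of weight at most $\mu^{++}$. By 2.2, some set of size $\le\mu$ has closure of size at least $\mu^{\aleph_0}=\mu^+$. This size is at most $\mu^{++}$, a contradiction.

*Sufficiency.* There are three cases.

*Case 1: $S$ is closed under cofinality.* Let $\lambda\in L(S)$ and $\lambda<\kappa\in S$. If $\operatorname{cf}\lambda=\operatorname{cf}\kappa$, then $\lambda\in S$: by the case assumption if $\lambda$ is regular, and by $(\beta)$ if it is singular. This is impossible. So 0.1 applies with $L=L(S)$, by $(\alpha)$ and $(\ddagger)$.

In the remaining cases $\theta<\aleph_{\omega_1}$, $\aleph_0\notin S$, and $S$ has a singular member. Put $\kappa_0=\min S\in\{\aleph_1,\aleph_2\}$ and $\Omega=\omega\times\omega$. Apply 0.1 to $\{\kappa_0\}$ and take the closure of a countably infinite set of isolated points. This gives a space $Z_0$, with $\Omega\subseteq Z_0\subseteq\beta\Omega$, all of whose infinite closed sets have size $\kappa_0$.

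*Case 2: $\theta$ is regular.* Let $S^-$ be the set of regular members of $S$. By $(\alpha)$ and $(\gamma)$, it satisfies $(\alpha)$. So, as in Case 1, Theorem 0.1 gives a space $X\subseteq\beta\theta$ for $S^-$ and $L(S^-)$.

List the singular members of $S$ as $\mu_n$, $n<\omega$, allowing repetitions. It suffices to find a zero-dimensional $Y$ whose spectrum is included in $S$ and contains every $\mu_n$. Then $X\oplus Y$ is as required.

Choose pairwise disjoint $D_{n,k}\subseteq\theta$ whose sizes lie in $S^-$ and increase with $k$ to $\mu_n$. For $a\subseteq\Omega$, let $X_a$ be the closure in $X$ of $\bigcup_{e\in a}D_e$; it is clopen. Call $a$ *small* if it meets each column $\{n\}\times\omega$ in a finite set. Put
$$W=\bigcup\{X_a:a\text{ small}\},\qquad Z=\{z\in Z_0:z\text{ has no small member}\}.$$
Note that $Z$ is closed in $Z_0$. Let $Y$ be the disjoint union of $W$ and $Z$. Its topology is generated by the clopen subsets of the $X_a$ with $a$ small, together with the sets
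$$Y_a=(X_a\cap W)\cup\{z\in Z:a\in z\}\qquad(a\subseteq\Omega).$$
These generators are clopen and separate points. They induce the original topologies on $Z$ and on each $X_a$ with $a$ small. The clopen set $C_n=Y_{\{n\}\times\omega}$ is the union of the $X_{\{(n,k)\}}$, $k<\omega$, and a subset of $Z$. So $|C_n|=\mu_n$. Moreover:

$(*)$ For small sets $a_j$, $j<\omega$, there is a small $a$ with $X_{a_j}\subseteq X_a\cup\bigcup_{n<j}C_n$ for all $j$.

[Why? Take $a=\bigcup_j(a_j\setminus(j\times\omega))$.]

Let $F\subseteq Y$ be closed and infinite. It is the union of at most $\aleph_1$ *pieces*, namely $F\cap Z$ and the $F\cap X_a$ with $a$ small. Each piece is finite or has size in $S^-$.

Some piece is infinite. Suppose otherwise. If $F$ met infinitely many $X_{\{(n,k)\}}$ for a fixed $n$, it would contain all accumulation points in $Z_0$ of the corresponding subset of that column. These are $\kappa_0$ points of $Z$. Hence each $F\cap C_n$ is finite, and we can choose distinct $y_j\in(F\cap W)\setminus\bigcup_{n<j}C_n$. By $(*)$ they lie in one piece, a contradiction.

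It follows that $|F|$ is the supremum of the sizes of the pieces. If this supremum is attained, then $|F|\in S$. Otherwise $|F|$ is singular of countable cofinality. If $|F|\le\mu_n$ for some $n$, then $|F|\in S$ by $(\beta)$. If not, choose small $a_j$ so that the sizes $|F\cap X_{a_j}|$ converge to $|F|$, with $|F\cap X_{a_j}|>\mu_n$ for $n<j$. Then $(*)$ gives a piece of size $|F|$, a contradiction.

*Case 3: $\theta$ is singular.* By $(\beta)$, $S$ contains all singular cardinals $\le\theta$, so it is closed under suprema. Choose regular $\theta_e\in S$, $e\in\Omega$, cofinal in $\theta$. The earlier cases give zero-dimensional spaces $Y^e$ with spectra $S\cap[\aleph_0,\theta_e]$.

Take the disjoint union of the $Y^e$ and $Z_0\setminus\Omega$. Generate its topology by the clopen subsets of the $Y^e$ and the sets
$$\bigcup_{e\in a}Y^e\cup\{z\in Z_0\setminus\Omega:a\in z\}\qquad(a\subseteq\Omega).$$
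This space is zero-dimensional. A closed set meeting infinitely many $Y^e$ contains $\kappa_0$ points of $Z_0\setminus\Omega$. So the size of every infinite closed set is the supremum of a nonempty subset of $S$, and the spectrum is $S$. $\square_{0.3}$

$$*\qquad*\qquad*$$

We finish with two claims on the hypotheses of 0.1 and 0.3.

**2.3 Claim (GCH).** *If $\theta\subseteq X\subseteq\beta\theta$, $|X|=\theta$, and $|\overline B|=s(|B|)$ for all infinite $B\subseteq X$, then (i) and (ii) of 0.1 hold for every $\lambda\in L(S)$.*

*Proof.* Clause (i) is clear. If (ii) fails, then by $(\ddagger)$ there is $\kappa\in S$ above $\lambda$ with $\operatorname{cf}\kappa=\operatorname{cf}\lambda=\sigma$. Let $\kappa_j$, $j<\sigma$, increase to $\kappa$. The tree $\bigcup_{j<\sigma}\prod_{k<j}\kappa_k$ has $\kappa$ nodes and $\kappa^+$ branches of length $\sigma$.

Write $\lambda=\sum_{j<\sigma}\lambda_j$ with $0<\lambda_j<\lambda$. Attach pairwise disjoint subsets of $\kappa$ to the nodes, of size $\lambda_j$ at level $j$. The union along a branch has closure of size $>\lambda$, while the union along each proper initial segment has closure of size $<\lambda$. So some ultrafilter in $X$ contains the former union and none of the latter. Different branches give different ultrafilters. Hence the closure of $\kappa$ has more than $\kappa$ points, a contradiction. $\square_{2.3}$

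**2.4 Claim (GCH).** *Let $X$ be countably compact and $T_3$. Let $\mu_n\in\operatorname{c-sp}(X)$ be increasing singular cardinals of countable cofinality, with $\nu=\sup_n\mu_n\notin\operatorname{c-sp}(X)$. Then $\operatorname{c-sp}(X)$ contains every singular cardinal below $\nu$ of cofinality $\aleph_1$.*

*Proof.* Take regular $\rho_n\in(\aleph_4,\mu_n)$ converging to $\nu$. By 2.1(2), take rigid sequences $\langle D_{n,k}:k<\omega\rangle$ of sets of size $\rho_n$. Let $Z_n=\operatorname{Lim}\langle D_{n,k}:k<\omega\rangle$, so $|Z_n|\le\aleph_2$. By countable compactness, a closed set missing $Z_n$ meets $D_{n,k}$ for only finitely many $k$.

For every pair of subsets of $Z_n$ having disjoint open neighbourhoods, fix such neighbourhoods. This uses at most $\aleph_3$ open sets. Shrink the $D_{n,k}$, keeping their size, so that each is included in or disjoint from each of these open sets.

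Let $U,V$ be open sets whose closures have disjoint open neighbourhoods. Let $O,O'$ be the sets fixed for $\overline U\cap Z_n$ and $\overline V\cap Z_n$. For all but finitely many $k$, the set $D_{n,k}$ misses $\overline U\setminus O$ and $\overline V\setminus O'$, and so cannot meet both $U$ and $V$. Thus there is $b\in{}^\omega\omega$ such that $D_{n,k}$ does not meet both when $k\ge b(n)$.

Choose $b_j\in{}^\omega\omega$, $j<\omega_1$, such that each $b$ is eventually dominated by all but countably many $b_j$. Since $\nu$ is omitted, $(\dagger)$ shows that $\operatorname{Lim}\langle D_{n,b_j(n)}:n<\omega\rangle$ has more than $\nu$ points. So it has a subset $A_j$ of size $\nu$ on which $r_x$ is constant.

If $U$ and $V$ both meet $A_j$, they both meet $D_{n,b_j(n)}$ for infinitely many $n$. For $U,V$ as above, this happens for only countably many $j$. By regularity, any two distinct points have such neighbourhoods. So $\langle A_j:j<\omega_1\rangle$ is rigid, and 2.1(1) applies. $\square_{2.4}$

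**2.5 Conclusion (GCH).** *Let $\nu=\aleph_{\omega_1+\omega^2}$. The set of all cardinals in $[\aleph_1,\nu^+]$ other than $\aleph_{\omega_1}$ and $\nu$ satisfies $(\alpha)$–$(\gamma)$, but is not the spectrum of a $T_3$ space. So the extra hypothesis in the converse part of 0.3 cannot simply be dropped.*
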